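\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\fX}{\mathfrak X}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Aut}{Aut}
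\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}

\title{Motives of projective Tate-Shafarevich twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X\to B$ be a Lagrangian fibration of a projective hyper-K\"ahler manifold over a smooth base, and let $X^\phi$ be a projective Tate-Shafarevich twist of it.
For torsion $\phi$, Bai found an isomorphism between the rational Hodge structures of $X$ and $X^\phi$ that respects the Hodge-Riemann form.

We prove, with no condition on $\phi$, that the rational Chow motives of $X$ and $X^\phi$ are isomorphic as algebra objects, compatibly with degrees and Chern classes.
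So the two spaces have the same rational Chow ring, cohomology ring and homotopy type.
For a twist of finite order $m$, the fibration need not be Lagrangian, the base need not be smooth, and the cohomology rings agree over $\Z[1/m]$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Varieties are defined over $\CC$.
Chow groups and motives have rational coefficients.

\subsection{Twists and Sacc\`a's conjecture}
Let $\pi:X\to B$ be a fibration.
Cut it into pieces over an analytic open cover of $B$, and glue the pieces back along flows of vertical vector fields.
The result $\pi^\phi:X^\phi\to B$ is called a \emph{Tate-Shafarevich twist} of $\pi$.
The main case of interest is that of a Lagrangian fibration, meaning that $X$ is an irreducible hyper-K\"ahler manifold.
Sacc\`a \cite{sacca} made the following conjecture for fibrations with integral fibers, and Bai \cite{bai} stated it in general.

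\begin{conjecture}\label{conj}
If $\pi$ is a Lagrangian fibration and $X,X^\phi$ are projective, then $X$ and $X^\phi$ are deformation-equivalent.
\end{conjecture}

Bai proved this for torsion $\phi$ when $B$ is smooth and both fibrations have $C^\infty$-sections.
Without any assumption on sections, he obtained the following.

\begin{theorem}[\cite{bai}]\label{thm:bai}
In the setting of Conjecture \ref{conj}, there is an isomorphism $H^\ast(X;\Q)\cong H^\ast(X^\phi;\Q)$ of graded Hodge structures.
If $\phi$ is torsion, it can be chosen to preserve the Hodge-Riemann forms $\int(1+\omega+\omega^2+\cdots)\alpha\beta$ of suitable ample classes.
\end{theorem}

Conjecture \ref{conj} predicts more: the cohomology \emph{rings} should be isomorphic, whether or not $\phi$ is torsion.
We prove this prediction, and we show that it holds modulo rational equivalence.
We do not settle Conjecture \ref{conj} itself.

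\subsection{Lagrangian fibrations}
Write $\h_B(X)=\pi_\ast\Q$ for the motive of $X$ relative to $B$.
It is a commutative algebra object, and its pushforward to a point is the Chow motive $\h(X)$ with the intersection product.

\begin{theorem}\label{thm:main}
Suppose $\pi:X\to B$ is a projective Lagrangian fibration with $B$ smooth, and $X^\phi$ is any projective Tate-Shafarevich twist of it.
Then there is an isomorphism of algebra objects
\[\Psi:\h_B(X)\xrightarrow{\ \sim\ }\h_B(X^\phi).\]
The induced isomorphism of Chow motives $\h(X)\cong\h(X^\phi)$ preserves the product, the degree map and the Chern classes.
Given ample line bundles $L$ on $X$ and $L'$ on $X^\phi$, one can choose $\Psi$ so that
\[\Psi(c_1(L))\in\Q_{>0}\,c_1(L')+(\pi^\phi)^\ast\Pic(B)_\Q.\]
\end{theorem}

In the language of \cite{fuvial}, the two Chow motives are isomorphic as Frobenius algebra objects.

\begin{corollary}\label{cor:main}
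(a) In the setting of Theorem \ref{thm:main}, one algebraic correspondence induces isomorphisms of graded rings
\[\CH^\ast(X)\cong\CH^\ast(X^\phi),\qquad H^\ast(X;\Q)\cong H^\ast(X^\phi;\Q).\]
The second preserves the Hodge structures, the perverse filtrations and the Hodge-Riemann forms of suitable ample classes.
On $H^2$ it is a similitude for the Beauville-Bogomolov-Fujiki (BBF) forms.

(b) Suppose $\pi$ is a Lagrangian fibration over a smooth base, and $X,X^\phi$ are only assumed to be K\"ahler.
Then their rational cohomology rings are isomorphic, and they have the same rational homotopy type.
\end{corollary}

Projective twists of infinite order do occur; see Example \ref{ex:nontorsion}.
The Lagrangian hypothesis cannot be dropped.
Indeed, $\mathbb P(\cO\oplus\cO(1))\to\mathbb P^2$ is a twist of $\mathbb P^1\times\mathbb P^2$, and only the latter has a nonzero class in $H^2$ of square zero.

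The preprint \cite{openai} announces that the base of a projective Lagrangian fibration is always a projective space (see also \cite{liu}).
This would make the hypothesis on $B$ automatic.
We do not use that result.

\subsection{Torsion twists}
For twists of finite order, symplectic geometry plays no role, and we also get integral information.

\begin{theorem}\label{thm:torsion}
Suppose $\pi:X\to B$ is a fibration over a normal base such that $\Aut^0$ of a general fiber is commutative.
Let $\phi$ have finite order $m$, and suppose $X$ and $X^\phi$ are projective.
Then there is an isomorphism of algebra objects $\Psi:\h_B(X)\cong\h_B(X^\phi)$ preserving the degree map, the Chern classes and relative ampleness.
Its action on cohomology comes from a ring isomorphism
\[H^\ast(X;\Z[1/m])\cong H^\ast(X^\phi;\Z[1/m]).\]
\end{theorem}

This contains the second part of Theorem \ref{thm:bai}, including the case of a singular base.
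For Lagrangian fibrations, it shows that the BBF lattices become Hodge-similar after inverting $m$.

\subsection{Outline of the proofs}
A torsion twist is a twist by a quasi-finite \'etale group scheme $G$, so $X$ and $X^\phi$ have a common quotient stack $[X/G]$.
This stack is usually not separated.
We show in \S\ref{s:torsion} that it nevertheless has the same motive as $X$.

For a general twist of a Lagrangian fibration, we attach in \S\ref{s:pol} a stack $\fX^\vartheta$ to each relative polarization class $\vartheta$ on $X$.
The bundles $L,L'$ give two such classes $\theta,\theta'$, and the corresponding stacks compute the motives of $X$ and $X^\phi$.
The difference $\eta=\theta'-\theta$ vanishes on smooth fibers, but it can have nonzero degree on curves in singular fibers.

The main step, carried out in \S\ref{s:def}, is to deform these curves away.
We pull $X$ back to an affine bundle over $B$, and use the symplectic form to deform the fibers in the direction of $\eta$.
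On the generic fiber of this deformation $\eta$ becomes torsion, so the stacks of $m\theta$ and $m\theta'$ coincide there for some $m$.
Theorem \ref{thm:main} then follows by specialization in \S\ref{s:spec}.

\subsection{Related work}
We use the theory of twists of Abasheva and Rogov \cite{AR,abasheva}.
Bae, Maulik, Shen and Yin treat motives of torsors under abelian schemes, where there are no singular fibers, in \cite[Appendix A]{bmsy}.
They also show that the cohomology ring of a universal compactified Jacobian depends on the stability condition, in contrast with Theorem \ref{thm:main}.

Multiplicative isomorphisms of motives were constructed by Rie\ss{} for birational hyper-K\"ahler varieties \cite{riess}, by Fu and Vial for isogenous K3 surfaces \cite{fuvial}, and by Maulik, Shen and Yin for homological motives of varieties of K3${}^{[n]}$-type \cite{msy}.
The idea of obtaining such an isomorphism by specialization is that of Rie\ss{}, following Huybrechts.

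The group scheme of \S\ref{ss:group} appears in \cite{AF,AR,kim} for Lagrangian fibrations.
The complex $\cC^\bullet$ of \S\ref{s:def} is the deformation complex of an integrable system \cite{mirandavn,garay}.
We combine it with the $T^1$-lifting method of Ran and Kawamata \cite{kawamata}.
Lemma \ref{lem:curves} is a form of the semiregularity, or cosection, obstruction to deforming curves \cite{kiemli}.

\section{Torsion twists and quotient stacks}\label{s:torsion}
\subsection{Recollections on twists and motives}
A fibration is a surjective holomorphic map $\pi:X\to B$ with connected fibers, from a compact complex manifold to a normal projective variety.
Let $\underline{\Aut}^0_{X/B}$ be the analytic sheaf of automorphisms over $B$ that are locally of the form $\exp(v)$, with $v$ a vertical vector field.
The twist $X^\phi$ is obtained by regluing along a class $\phi\in\Sha_{X/B}=H^1(B,\underline{\Aut}^0_{X/B})$.
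If $\Aut^0$ of a general fiber is commutative, then this sheaf is commutative and divisible, and $\Sha_{X/B}$ is a group.

Each base scheme $S$ below is either a complex variety or a regular excellent $\Q$-scheme of finite dimension.
Let $\DM(S)$ be the stable $\infty$-category of rational motives over $S$.
We use the following facts from \cite{CD}.
These categories have the six operations and satisfy localization, homotopy invariance, \'etale descent and absolute purity.
A constructible motive is zero if its pullbacks to all geometric points are zero.
Chow motives form a full tensor subcategory of the homotopy category of $\DM(\CC)$.

For a Deligne-Mumford stack $\fX$ of finite type over $S$, put
\[\h_S(\fX)=\lim_{U\to\fX}(U\to S)_\ast\Q,\]
where $U$ runs over affine schemes \'etale over $\fX$.
This is a commutative algebra object, contravariant in $\fX$.
A perfect complex on $\fX$ has Chern characters $\Q\to\h_S(\fX)(i)[2i]$, and these are compatible with pullback.

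\subsection{Quotients by quasi-finite groups}
\begin{lemma}\label{lem:point}
Let $V$ be a projective scheme over an algebraically closed field of characteristic $0$.
Then every $g\in\Aut^0(V)$ of finite order acts as the identity on $\h(V)$.
\end{lemma}
\begin{proof}
The quotient of $\Aut^0(V)$ by its connected center is affine, so the image of $g$ in it lies in a torus.
The preimage $H$ of this torus is connected and commutative, and it contains $g$.

Let $M(H)$ be the homological motive of $H$.
The action gives a map
\[\h(V)\to\h(H\times V)=\underline{\Hom}(M(H),\h(V)),\]
and $g^\ast$ is obtained by evaluating at $[g]:\Q\to M(H)$.
By the main theorem of \cite{AEH}, $M(H)$ is a finite direct sum of motives on which multiplication by $m$ acts as a power of $m$.
So multiplication by $m\ne0$ is invertible on $M(H)$.
Taking for $m$ the order of $g$, we get $[g]=[1]$.
\end{proof}

\begin{proposition}\label{prop:quotient}
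Let $f:X\to S$ be projective with $X$ regular.
Let $G$ be a separated \'etale group scheme of finite type over $S$ acting on $X$.
Suppose $G_b$ acts through $\Aut^0(X_b)$ for every geometric point $b$.
Then
\[\h_S([X/G])\to\h_S(X)\]
is an isomorphism.
If $S$ is a complex variety and $G$ is commutative and killed by $m$, then the same holds for singular cohomology with coefficients in $\Z[1/m]$.
\end{proposition}
\begin{proof}
Put $M=f_\ast\Q$, and let $g_k:G^k\to S$ be the structure map.
By \'etale descent,
\[\h_S([X/G])=M^{hG}:=\lim_{[k]\in\Delta}g_{k\ast}g_k^\ast M.\]
Stratify $S$ by finitely many regular subschemes $i:V\to S$ over which $G$ is finite.
By localization, it suffices to prove that $M^{hG}\to M$ becomes an isomorphism under each $i^!$.
The functor $i^!$ commutes with limits and with $g_{k\ast}$.
It also commutes with $g_k^\ast=g_k^!$.
Hence $i^!(M^{hG})=(i^!M)^{hG_V}$.

After an \'etale cover of $V$, the group $G_V$ is a constant finite group.
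Then $(i^!M)^{hG_V}$ is the image of the idempotent $e=|G_V|^{-1}\sum_g g$, and we must show that $e$ is the identity on $i^!M$.

Since $X$ and $V$ are regular, purity identifies $i^!M$ with a twist and shift of
\[f_{V\ast}f_V^!\Q=\underline{\Hom}(f_{V\ast}\Q,\Q).\]
This identification is equivariant, because purity is compatible with \'etale pullback.
The image of $1-e$ on $f_{V\ast}\Q$ is constructible.
Its geometric stalks vanish by proper base change and Lemma \ref{lem:point}.
So it is zero, as required.

The same argument applies to constructible complexes of $\Z[1/m]$-modules.
There $e$ is defined because $|G_V|$ divides a power of $m$, and it is the identity on stalks because each element of $G_b$ is homotopic to the identity of $X_b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torsion}}
Choose a dense open $B^\circ\subset B$ over which $\pi$ is smooth and the groups $\Aut^0(X_b)$ form a smooth commutative group scheme whose $m$-torsion $G^\circ$ is finite \'etale.
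Let $G_1$ be the \'etale locus of the normalization of $B$ in $G^\circ$.
It represents the direct image of $G^\circ$, so it is a group scheme.

The action of $G^\circ$ gives a birational self-map of $G_1\times_BX$.
Let $G_2\subset G_1$ be the largest open subscheme over which this map is an automorphism.
The points of $G_2$ that act through $\Aut^0$ of their fiber form a constructible set.
To see this, stratify $B$ so that $\pi$ becomes flat, and apply \cite[IV, 9.7.12]{ega} to the automorphism schemes.
Let $G$ be the Zariski interior of this set.
The conditions defining $G$ are stable under products and inverses of \'etale local sections.
So $G$ is a subgroup scheme, and Proposition \ref{prop:quotient} applies to it.

We claim that each local $m$-torsion section $g$ of $\underline{\Aut}^0_{X/B}$ is a holomorphic section of $G$.
Over $B^\circ$ it is a section of $G^\circ$, and this extends to a section of $G_1$ because $B$ is normal.
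It lands in $G_2$, because $\pi$ is proper and a rational map is regular wherever it is holomorphic.
Its image is then an analytically open subset of the constructible set above, so it lies in $G$.

Since $\underline{\Aut}^0_{X/B}$ is divisible and $m\phi=0$, the class $\phi$ comes from
\[H^1(B^{\mathrm{an}},G)=H^1_{\text{\'et}}(B,G),\]
where the equality is the comparison theorem for constructible sheaves \cite[XVI, 4.1]{sga4}.
By GAGA, $X^\phi$ is therefore the twist of $X$ by an algebraic $G$-torsor.
As $G$ is commutative, it acts on $X^\phi$, and $[X/G]=[X^\phi/G]$.
Proposition \ref{prop:quotient} gives isomorphisms of algebra objects
\[\h_B(X)\xleftarrow{\ \sim\ }\h_B([X/G])\xrightarrow{\ \sim\ }\h_B(X^\phi),\]
together with compatible isomorphisms on cohomology with coefficients in $\Z[1/m]$.

The maps from $X$ and $X^\phi$ to $[X/G]$ are \'etale.
So both tangent bundles are pulled back from this stack, and the Chern classes correspond.
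Finally, wherever the torsor has a section, $\Psi$ is induced by an isomorphism of the two fibrations.
Hence it preserves ampleness on fibers and the cohomology class of a point.
As $\Hom(\h(X),\Q(-d)[-2d])=\Q$ for $d=\dim X$, it preserves the degree map.\qed

\section{Lagrangian fibrations and polarizations}\label{s:pol}
\subsection{Recollections on Lagrangian fibrations}\label{ss:rec}
From now on, $\pi:X\to B$ is a projective Lagrangian fibration, $B$ is smooth of dimension $n$, and $L$ is ample on $X$.
Write $\sigma$ for the symplectic form, and $B^\circ$ for the locus over which $\pi$ is smooth.
We need the following facts, due mainly to Matsushita \cite{mat99,mat00,mat05}; see \cite[\S2.1]{abasheva} for this formulation.

\begin{theorem}\label{thm:matsushita}
(a) The map $\pi$ is flat, and its smooth fibers $F$ are abelian varieties.
The restriction map $H^2(X;\Q)\to H^2(F;\Q)$ has rank one.

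(b) Contraction with $\sigma$ and with $c_1(L)$ gives isomorphisms
\[\Omega^1_B\cong\pi_\ast T_{X/B}\cong R^1\pi_\ast\cO_X,\]
and the cup product gives isomorphisms $\bigwedge^qR^1\pi_\ast\cO_X\cong R^q\pi_\ast\cO_X$.
\end{theorem}

The next example shows that Theorem \ref{thm:torsion} does not cover all projective twists.
It is not used later.

\begin{example}\label{ex:nontorsion}
Let $(\Sigma,H)$ be the K3 double plane branched along a smooth sextic with at least $20$ tritangent lines; there are sextics with $72$ \cite{degtyarev}.
The non-integral members of $|H|$ are the preimages $C_i+C_i'$ of these lines.
The classes $\delta_i=C_i-C_i'$ are distinct up to sign and have square $-10$, so no two are proportional.
They lie in $H^\perp\subset\Pic(\Sigma)$, which has rank at most $19$.
So we may assume that $\delta_1$ is a rational combination of the others.

Choose ample classes $h,h'$ that lie on none of the walls $\delta_i^\perp$ and are separated only by $\delta_1^\perp$.
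Let $X,X'\to|H|$ be the corresponding moduli spaces of sheaves with Mukai vector $(0,H,2)$.
They coincide away from the point $[C_1+C_1']$.
Near that point, they are identified by tensoring with a local line bundle of bidegree $\pm(1,-1)$ on the universal curve.
There is an exact sequence
\[0\to\underline{\Aut}^0_{X/|H|}\to\mathcal P\to\textstyle\bigoplus_i\Z_{[C_i+C_i']}\to0,\]
where $\mathcal P$ is the sheaf of relative line bundles of total degree $0$.
Thus $X'=X^\phi$, where $\phi$ is the coboundary of $\pm(1,0,\dots,0)$.
Global sections of $\mathcal P$ come from classes $D\in H^\perp$, and $D$ maps to $(D\cdot\delta_i/2)_i$.
By the choice of $\delta_1$, the class $\phi$ has infinite order.
\end{example}

\subsection{The group of translations}\label{ss:group}
The deformations that we construct will not be Lagrangian fibrations.
They will retain the following properties.

\begin{definition}\label{def:adm}
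An \emph{admissible family} consists of a flat projective morphism $f:\cX\to S$ of connected regular excellent $\Q$-schemes, a relatively ample line bundle $L$, and a vector bundle $\mathfrak p$ on $S$ with a map $\mathfrak p\to f_\ast T_{\cX/S}$, such that:

(i) the geometric generic fiber is an abelian variety of dimension $n$, and every $R^qf_\ast\cO$ is locally free;

(ii) contraction with $c_1(L)$ is an isomorphism $\mathfrak p\cong R^1f_\ast\cO$.
\end{definition}

By Theorem \ref{thm:matsushita}, $X\to B$ is admissible with $\mathfrak p=\Omega^1_B$.

\begin{lemma}\label{lem:group}
For an admissible family, the translation group of the generic fiber extends to a smooth separated commutative group scheme $P\to S$ of finite type.
It has connected fibers and Lie algebra $\mathfrak p$, and it acts on $\cX$.
Its formation commutes with any base change under which the family stays admissible.
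\end{lemma}
\begin{proof}
Let $\overline P\subset\Aut_S(\cX)$ be the closure of the translation group of the generic fiber, and let $\widetilde P$ be its normalization.
The identity section lifts to $\widetilde P$.

By (ii), the fiber of $\mathfrak p$ at any $b\in S$ injects into $H^0(T_{\cX_b})$.
So the formal exponential embeds the completion of $\mathfrak p$ along its zero section into the completion of $\Aut_S(\cX)$ along the identity.
The image is flat over $S$ and lies generically in $\overline P$, so it lies in $\overline P$.
For dimension reasons it is a formal branch of $\overline P$ at $\mathrm{id}_b$.
It is the only branch containing the identity section, as $\overline P$ is regular at the generic point of that section.
Normalization separates formal branches.
Hence $\widetilde P$ is smooth over $S$ along the identity, with relative tangent bundle $\mathfrak p$.

Let $\widetilde P^{\mathrm{sm}}$ be the smooth locus over $S$.
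Since $\widetilde P^{\mathrm{sm}}\times_S\widetilde P$ is normal, composition lifts to a map $\widetilde P^{\mathrm{sm}}\times_S\widetilde P\to\widetilde P$.
Inversion also lifts to $\widetilde P$.
Translations are then automorphisms of $\widetilde P$, so they preserve $\widetilde P^{\mathrm{sm}}$.
Thus $\widetilde P^{\mathrm{sm}}$ is a group scheme, and we let $P$ be its fiberwise identity component.

Over the locus where $f$ is smooth, $P$ is the abelian scheme of translations.
So after an admissible base change $S'\to S$, the normal scheme $P_{S'}$ acts on the new $\widetilde P$, and the orbit map of the identity is birational.
This map is \'etale along the identity, hence everywhere.
It is therefore an open immersion, with image the identity component.
\end{proof}

\subsection{The stack of a polarization}\label{ss:stack}
Fix an admissible family.
By (i), the formation of $R^qf_\ast\cO$ commutes with base change.
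By Artin's theorem \cite{artin}, $\Pic=\Pic_{\cX/S}$ is a quasi-separated algebraic space locally of finite type over $S$.

By (ii), the map $P\to\Pic$ given by $g\mapsto g_\ast L\otimes L^{-1}$ is \'etale on each fiber.
Since $P$ is flat over $S$, the map is \'etale.
Its image is the fiberwise identity component $\Pic^0$, which is therefore open in $\Pic$ and smooth over $S$.
The quotient
\[\NS=\Pic/\Pic^0\]
is an unramified group algebraic space over $S$, on which $P$ acts trivially.

\begin{definition}
A \emph{polarization class} is a section $\vartheta\in\NS(S)$ that is a positive multiple of $[L]$ on the generic fiber.
Let $\Pic^\vartheta\subset\Pic$ be its preimage, and put
\[\fX^\vartheta=[(\cX\times_S\Pic^\vartheta)/P],\qquad g\cdot(x,N)=(gx,g_\ast N).\]
\end{definition}

\begin{lemma}\label{lem:chart}
Let $U\to S$ be \'etale, and let $N$ be a line bundle on $\cX_U$ of class $\vartheta$.
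Then the map $u_N:\cX_U\to\fX^\vartheta_U$, $x\mapsto(x,N)$, is \'etale and induces an isomorphism $\h_U(\fX^\vartheta_U)\cong\h_U(\cX_U)$.
\end{lemma}
\begin{proof}
The differential of the orbit map $P_U\to\Pic^\vartheta_U$ of $N$ is, up to sign, contraction with $c_1(N)$.
This is a nonzero constant multiple of the isomorphism in (ii), as can be checked at the generic points of $U$.
So the orbit map is \'etale.
It is surjective since the fibers of $\Pic^\vartheta$ are connected.
Hence $\fX^\vartheta_U=[\cX_U/G]$, where the stabilizer $G\subset P_U$ of $N$ is separated, \'etale and of finite type.
Now apply Proposition \ref{prop:quotient}.
\end{proof}

Such bundles $N$ exist \'etale locally on $S$, so the maps $u_N$ form an atlas of $\fX^\vartheta$.

The stack $\fX^\vartheta$ carries two canonical perfect complexes.
The first is its cotangent complex $\mathbb L$ over $S$.
For the second, let $N$ be a locally defined universal bundle on $\cX\times_S\Pic^\vartheta$, and let $\chi>0$ be its Euler characteristic on a fiber.
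The line bundle
\[\mathcal N=N^{\otimes\chi}\otimes f^\ast(\det\mathbf Rf_\ast N)^{-1}\]
is canonically independent of the choice of $N$, so it descends to $\fX^\vartheta$.

\subsection{The polarization class of a twist}\label{ss:twistclass}
Let $Y=X^\phi$ be projective, with an ample line bundle $L'$.
Let $P$ be the group scheme of $X\to B$.
By Theorem \ref{thm:matsushita}(b), sections of $\underline{\Aut}^0_{X/B}$ are holomorphic sections of $P$.
So $\phi$ defines a holomorphic $P$-torsor $Q$, with a map to $\Isom_B(X,Y)$.

\begin{lemma}
The torsor $Q$ is a quasi-projective variety, and its map to $\Isom_B(X,Y)$ is algebraic.
\end{lemma}
\begin{proof}
Over $B^\circ$, the torsor $Q$ is proper and embeds in $\Isom_B(X,Y)$, whose fibers there have dimension $n$.
So it is an irreducible component, and in particular algebraic.
Let $\widetilde Q$ be the normalization of its closure.
It is quasi-projective, and $P$ acts on it.

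A local holomorphic section of $Q$ identifies $\widetilde Q$ with $\widetilde P$, and $Q$ with $P$.
Thus $P$ acts freely on the locus $\widetilde Q^{\mathrm{sm}}$ where $\widetilde Q\to B$ is smooth, and $Q$ is the preimage of a holomorphic section of $\widetilde Q^{\mathrm{sm}}/P$.
This quotient is \'etale and of finite type over $B$, so it is a constructible sheaf of sets.
Its holomorphic sections are algebraic by \cite[XVI, 4.1]{sga4}.
\end{proof}

The map $Q\to\Pic_{X/B}$, $\tau\mapsto\tau^\ast L'$, is equivariant for the action $g\cdot\tau=\tau g^{-1}$.
So it defines a section $\theta'\in\NS(B)$.
Put $\theta=[L]$.
On a smooth fiber, both classes are ample and monodromy invariant.
By Theorem \ref{thm:matsushita}(a) and the global invariant cycle theorem, they are proportional.
After replacing $L$ and $L'$ by positive powers, we may assume that
\[\eta:=\theta'-\theta\quad\text{vanishes over }B^\circ.\]

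We have $Y=(X\times_BQ)/P$.
So for each $m\ge1$ there are maps
\begin{equation}\label{eq:maps}
X\to\fX^{m\theta},\quad x\mapsto(x,L^m),\qquad\quad Y\to\fX^{m\theta'},\quad\tau(x)\mapsto(x,\tau^\ast L'^m).
\end{equation}
\'Etale locally on $B$, both are of the form $u_N$.
If $\eta$ were torsion, Lemma \ref{lem:chart} would now give $\h_B(X)\cong\h_B(Y)$.

\section{Deforming the fibers}\label{s:def}
By Jouanolou's trick, there is an affine bundle $r:J\to B$ whose total space $J=\Spec A$ is affine.
Write $X_J=X\times_BJ$ and $J^\circ=r^{-1}(B^\circ)$.
Put $S=\Spec A[[s]]$ and $S^\ast=S\setminus\{s=0\}$.
The scheme $S$ is regular and excellent.
This section proves the following.

\begin{theorem}\label{thm:deform}
The admissible family $X_J\to J$ extends to an admissible family $\cX\to S$, such that $\eta$ extends to a section of $\NS$ over $S$ which is torsion over $S^\ast$.
\end{theorem}

\subsection{A family of formal integrable systems}
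Let $\Spf R$ be the completion of $J\times B$ along the graph of $r$, and let $Z_0$ be the completion of $J\times X$ along $X_J$.
Then $Z_0\to\Spf R$ is flat and projective, and $Z_0$ is formally smooth and symplectic over $A$.
Its fiber over a closed point $p\in J$ is the formal neighborhood of $X_{r(p)}$ in $X$.

Put $I=\ker(R\to A)$ and $W=I/I^2=\Gamma(J,r^\ast\Omega^1_B)$.
Choose an $A$-linear splitting $W\subset I$, so that $R=\prod_d\Sym^d_AW$.

Let $\Lambda_k=\CC[s]/s^{k+1}$.
A \emph{deformation of order $k$} consists of:
\begin{itemize}
\item a lift $Z$ of $Z_0$, formally smooth over $A\otimes\Lambda_k$;
\item an $A\otimes\Lambda_k$-linear Poisson bracket on $Z$ lifting the given one;
\item a lift $Z\to\Spf(R\otimes\Lambda_k)$ of the given map, such that $\{W,W\}=0$.
\end{itemize}
The bracket is automatically nondegenerate, and the map is automatically proper and flat.
Differential forms, vector fields and de Rham cohomology on $Z$ are understood to be continuous and relative to $A\otimes\Lambda_k$.

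We will use the invariance of de Rham cohomology under thickenings (cf.~\cite{hartshorne}).
Suppose two formal schemes are formally smooth and formally of finite type over a Noetherian $\Q$-algebra, and have the same reduced subscheme.
Then their de Rham cohomology groups are functorially isomorphic.
Indeed, the completion of their product along that subscheme is locally a formal disc bundle over each factor, and the formal Poincar\'e lemma applies.
In particular,
\begin{equation}\label{eq:crystal}
H^\ast_\dR(Z)=H^\ast_\dR(Z_0)\otimes\Lambda_k.
\end{equation}

The derivations $v_y=\{y,-\}$ for $y\in W$ commute with each other and are $R\otimes\Lambda_k$-linear.
Let $\cC^\bullet=\Hom_A(\bigwedge^\bullet W,\cO_Z)$ be their Koszul complex.
Evaluating forms on the $v_y$ gives a map of complexes $\Omega^\bullet_Z\to\cC^\bullet$.
Over $J^\circ$, this map identifies $\cC^\bullet$ with the de Rham complex of $Z$ relative to $R\otimes\Lambda_k$.

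\begin{lemma}\label{lem:free}
The $R\otimes\Lambda_k$-modules $H^i(Z,\cC^\bullet)$ are finite projective, and their formation commutes with base change.
The natural map $H^1(Z_0,\cC^\bullet)\to H^1(X_J,\cO)$ is surjective.
\end{lemma}
\begin{proof}
By properness and flatness, $\mathbf R\Gamma(Z,\cC^\bullet)$ is a perfect complex whose formation commutes with derived base change.
The maximal ideals of $R\otimes\Lambda_k$ correspond to the closed points $p\in J$.
The cohomology of the derived fiber at $p$ is computed by a spectral sequence with
\[E_1^{a,q}=\textstyle\bigwedge^aT_{r(p)}B\otimes H^q(X_{r(p)},\cO).\]
By Theorem \ref{thm:matsushita}(b), it has dimension at most $\binom{2n}i$ in degree $i$.
So on a Zariski neighborhood of $p$, the perfect complex is represented by free modules of ranks at most $\binom{2n}i$.

This neighborhood contains a closed point $p'\in J^\circ$.
Over any Artinian quotient of the local ring at $p'$, the complex computes the de Rham cohomology of a deformation of an abelian variety, which is free of rank $\binom{2n}i$.
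Comparing lengths, we see that the ranks equal $\binom{2n}i$ and that the differentials vanish in the completion at $p'$.
Since $R$ is a domain, they vanish on the whole neighborhood.

This proves the first claim.
It also shows that the spectral sequence degenerates at every $p$, so the second claim follows from Nakayama's lemma.
\end{proof}

\subsection{Unobstructedness}
Fix a finite affine cover $\{V_\alpha\}$ of $Z_0$.
We describe a deformation of order $k$ by data
\[c=(\xi_{\alpha\beta},\Pi_\alpha,f_\alpha)\]
with coefficients in $\Lambda_k$.
Here $\xi_{\alpha\beta}$ is a vector field on $V_\alpha\cap V_\beta$ divisible by $s$, and $\Pi_\alpha$ is a bivector on $V_\alpha$ lifting $\sigma^{-1}$.
The map $f_\alpha:W\to\cO(V_\alpha)\otimes\Lambda_k$ is $A$-linear and lifts the given one.
These data satisfy equations $E(c)=0$, which say that:
\begin{itemize}
\item the automorphisms $\exp(\xi_{\alpha\beta})$ form a cocycle and match the pairs $(\Pi_\alpha,f_\alpha)$;
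\item $[\Pi_\alpha,\Pi_\alpha]=0$, and $\Pi_\alpha(df_\alpha(y),df_\alpha(y'))=0$ for all $y,y'\in W$.
\end{itemize}
Modulo any power of $s$, these equations are polynomial in $c$.

Let $Z$ be the deformation defined by $c$.
The solutions of the linearized equations $dE_c=0$ are the \v Cech $1$-cocycles of the complex
\[\cK_Z:\quad T_Z\to\textstyle\bigwedge^2T_Z\oplus\cC^1\to\bigwedge^3T_Z\oplus\cC^2\to\cdots,\]
which starts in degree $0$.
This is the cone of the map $\bigwedge^{\ge1}T_Z\to\cC^{\ge1}$ that restricts polyvector fields to $W$, where the source has the Poisson differential.
The symplectic form identifies $\bigwedge^\bullet T_Z$ with $\Omega^\bullet_Z$, and the omitted terms of degree $0$ are both $\cO_Z$.
So there is an exact sequence
\begin{equation}\label{eq:les}
H^1(Z,\cC^\bullet)\to H^1(Z,\cK_Z)\to H^2_\dR(Z)\to H^2(Z,\cC^\bullet).
\end{equation}
Up to signs, the first map sends a cocycle $(h_{\alpha\beta},h_\alpha)$ to $(\{h_{\alpha\beta},-\},0,h_\alpha)$.

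\begin{proposition}\label{prop:unobstructed}
Every deformation of order $k\ge1$ extends to order $k+1$.
\end{proposition}
\begin{proof}
Let $Z$ have order $k$, and let $Z'$ be its reduction to order $k-1$.
We first show that $H^1(\cK_Z)\to H^1(\cK_{Z'})$ is surjective.
Write $N(Z)$ for the kernel of the last map in \eqref{eq:les}.
By Lemma \ref{lem:free}, it suffices to show that $N(Z)\to N(Z')$ is surjective.

For a closed point $p\in J^\circ$, let $Z_p$ be the fiber of $Z$ over $p$, and let $F_p\subset Z_p$ be the zero scheme of $W$.
Then $F_p$ is smooth and proper over $\Lambda_k$.
The composition
\[H^2_\dR(Z_p)\to H^2(Z_p,\cC^\bullet)\to H^2_\dR(F_p/\Lambda_k)\]
is an isomorphism by invariance under thickenings, so its first map is injective.
Also, $R$ embeds in $\prod_{p\in J^\circ}R\otimes_A\CC(p)$.
By Lemma \ref{lem:free}, $H^2(Z,\cC^\bullet)$ therefore embeds in $\prod_pH^2(Z_p,\cC^\bullet)$.
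We conclude that
\begin{equation}\label{eq:kernel}
N(Z)=\{\gamma\in H^2_\dR(Z):\gamma|_{Z_p}=0\text{ for all closed }p\in J^\circ\}.
\end{equation}
This description also holds for $k=0$.
By \eqref{eq:crystal}, it gives $N(Z)=N(Z_0)\otimes\Lambda_k$, and surjectivity follows.

Now let $c$ describe $Z$.
The derivative $\partial_sc$ is defined modulo $s^k$, and it is a $1$-cocycle of $\cK_{Z'}$.
By the surjectivity just proved, and because $0$-cochains lift, it lifts to a $1$-cocycle $c'$ of $\cK_Z$.
Put
\[\tilde c=c|_{s=0}+\int_0^sc'\,ds\pmod{s^{k+2}}.\]
Then $\tilde c\equiv c$ modulo $s^{k+1}$, and so
\[\partial_sE(\tilde c)=dE_{\tilde c}(c')\equiv dE_c(c')\equiv0\pmod{s^{k+1}}.\]
Since $E(\tilde c)$ vanishes at $s=0$, it vanishes modulo $s^{k+2}$.
\end{proof}

\subsection{The first-order direction}
The class $\eta$ need not come from a cohomology class on $X$.
It does come from one on $Z_0$.

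\begin{lemma}\label{lem:class}
There is a class $\tilde\eta\in H^2_\dR(Z_0)$ with the following property.
For every closed point $p\in J$ and every map $V\to X_{r(p)}$ from a smooth projective variety, $\tilde\eta$ pulls back to $c_1(\eta)|_V\in H^2_\dR(V)$.
\end{lemma}
\begin{proof}
Choose an affine bundle $\Spec A'\to Q\times_BJ$ with affine total space.
Then $A\to A'$ is smooth with geometrically integral fibers.
By a theorem of Raynaud and Gruson \cite[I, 3.3.1]{RG}, such an algebra is a projective $A$-module.
The element $1\in A'$ is nonzero in every fiber, so there is an $A$-linear map $\rho:A'\to A$ with $\rho(1)=1$.

Since $Q$ is smooth over $B$, the map $\Spec A'\to Q$ extends to a $B$-morphism $\Spf(R\widehat\otimes_AA')\to Q$.
Here $\Spf R$ maps to $B$ by the second projection.
Pulling back the line bundle $\tau^\ast L'\otimes L^{-1}$ from $X\times_BQ$ gives a line bundle $M$ on $Z_0\widehat\otimes_AA'$.

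The \v Cech-de Rham complex of $Z_0\widehat\otimes_AA'$ over $A'$ is obtained from that of $Z_0$ by applying $\widehat\otimes_AA'$.
So $\rho$ induces a map of complexes, and we set $\tilde\eta=\rho(c_1(M))$.
The pullback of $c_1(M)$ to $H^2_\dR(V)\otimes(A'\otimes_A\CC(p))$ is $c_1(\eta)|_V\otimes1$, as one sees by evaluating at closed points.
The claim follows because $\rho(1)=1$.
\end{proof}

Since $\eta$ vanishes on smooth fibers, \eqref{eq:kernel} shows that $\tilde\eta\in N(Z_0)$.
By \eqref{eq:les}, there is then a deformation of order $1$ whose class in $H^1(\cK_{Z_0})$ maps to $\tilde\eta$.
For any such deformation, write $\xi_{\alpha\beta}=s\kappa_{\alpha\beta}$, so that $\kappa\in H^1(Z_0,T_{Z_0})$.
For every map $\nu:C\to X_{r(p)}$ from a smooth projective curve, Lemma \ref{lem:class} gives
\begin{equation}\label{eq:degree}
\int_C\nu^\ast(\kappa\lrcorner\sigma)=\pm\deg\nu^\ast\eta,
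\end{equation}
where the sign depends only on conventions.

\subsection{Algebraization}
For a deformation $Z$ of order $k$, let $\cX_k\subset Z$ be the zero scheme of $W$.
It is a flat lift of $X_J$ over $A\otimes\Lambda_k$.

\begin{lemma}\label{lem:polarize}
Let $Z$ have order $k\ge1$, and let $L_{k-1}$ be a lift of $L$ to $\cX_{k-1}$.
After adding $s^k$ times a cocycle coming from $H^1(Z_0,\cC^\bullet)$ to the data of $Z$, the bundle $L_{k-1}$ lifts to $\cX_k$.
\end{lemma}
\begin{proof}
The obstruction to lifting lies in $H^2(X_J,\cO)$.
Take $y\in W$ and a $1$-cocycle $h$ of $\cC^\bullet$ on $Z_0$, with image $\bar h\in H^1(X_J,\cO)$.
Add $s^k$ times the image of the cocycle $yh$ to the data of $Z$.
This does not change the ideal of $\cX_k$ in any chart.
Modulo that ideal, it changes the gluing by
\[\pm s^k\{yh_{\alpha\beta},-\}=\pm s^kh_{\alpha\beta}v_y.\]
So the obstruction changes by $\pm\bar h\smile(v_y\lrcorner c_1(L))$.
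Every $\bar h$ occurs, by Lemma \ref{lem:free}.
By Theorem \ref{thm:matsushita}(b), these products generate the group $H^2(X_J,\cO)$.
\end{proof}

Start with a deformation of order $1$ with class $\tilde\eta$, and apply Lemma \ref{lem:polarize} and Proposition \ref{prop:unobstructed} in turn.
By \eqref{eq:les}, the correction at order $1$ does not change the class $\tilde\eta$, so \eqref{eq:degree} still holds.
We obtain a deformation $Z_\infty$ to all orders, with compatible lifts of $L$ to the schemes $\cX_k$.

By Grothendieck's existence theorem, the $\cX_k$ come from a flat projective family $f:\cX\to S$ with a relatively ample bundle, which we still call $L$.
The derivations $v_y$ preserve the $\cX_k$, and they algebraize to a map $\mathfrak p=W\otimes_A\cO_S\to f_\ast T_{\cX/S}$.

This family is admissible.
Indeed, every closed point of $\cX$ lies on the regular Cartier divisor $X_J$, so $\cX$ is regular.
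The geometric generic fiber is a projective deformation of an abelian variety, so it is an abelian variety.
The function $h^q(\cX_b,\cO)$ equals $\binom nq$ at the generic point and at all closed points of $S$.
By semicontinuity it is constant, which gives (i).
Condition (ii) can then be checked at closed points.

\subsection{The class $\eta$ on the deformed fibers}
\begin{lemma}\label{lem:extend}
The section $\eta\in\NS(J)$ extends to $S$.
\end{lemma}
\begin{proof}
Let $U\to J$ be \'etale with $U$ affine, and let $M$ be a line bundle of class $\eta$ on $X_U$.
The successive obstructions to lifting $M$ over $U\times\Spec\Lambda_k$ lie in the projective module $H^2(X_U,\cO)$.
They vanish over $J^\circ$, because there $M$ lies in $\Pic^0$, which is open and smooth.
So they vanish everywhere.

Thus the unramified map $\NS\to S$ has a formal section through $\eta(p)$ for each closed $p\in J$, and is therefore \'etale there.
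So $\eta$ is a section over $J$ of an algebraic space \'etale over $S$.
The pair $(S,J)$ is henselian.
For such a pair, sections over $J$ of any \'etale sheaf on $S$ extend uniquely to $S$ \cite[Tag 09ZH]{stacks}.
\end{proof}

\begin{lemma}\label{lem:curves}
The extended section $\eta$ is torsion over $S^\ast$.
\end{lemma}
\begin{proof}
Since $\NS$ is unramified, the locus where $m\eta=0$ is open for each $m$.
As $S^\ast$ is Noetherian, it suffices to show that $\eta$ is torsion at each closed point $x\in S^\ast$.
On a projective scheme, a numerically trivial line bundle has a power in $\Pic^0$ \cite[Theorem 9.6.3]{kleiman}.
So we must show that $\eta$ has degree $0$ on every curve in the geometric fiber over $x$.

The closure of $x$ in $S$ is the spectrum of a complete local domain of dimension one, with residue field $\CC$.
Normalize it and make a finite extension.
We obtain a map $A[[s]]\to\CC[[t]]$, centered at a closed point $p\in J$, with
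\[s\mapsto ut^e+O(t^{e+1}),\qquad u\in\CC^\times,\quad e\ge1.\]
By semistable reduction, we may assume that the normalization of the given curve is the generic fiber of a family $\nu:D\to\cX$ of nodal curves over $\CC[[t]]$.
The degree of $\nu^\ast\eta$ can be computed on the special fiber $D_0$.

Let $Z_t$ be the completed base change of $Z_\infty$ to $\CC[[t]]$, with relative symplectic form $\sigma_t$.
The completion of $D$ maps to $Z_t$.
The completed base change of $Z_0$ along $A\to\CC[[t]]$ is the trivial family $\widehat X\times\Spf\CC[[t]]$, where $\widehat X$ is the completion of $X$ along $X_{r(p)}$.
Hence $Z_t$ is obtained by regluing a trivial family along the exponentials of vector fields
\[ut^e\kappa_{\alpha\beta}|_p+O(t^{e+1}).\]
Its Kodaira-Spencer cocycle is therefore $t^{e-1}\kappa'$, where $\kappa'$ is a cocycle with $\kappa'\equiv\pm eu\,\kappa|_p$ modulo $t$.
Consider the image $a$ of $\nu^\ast(\kappa'\lrcorner\sigma_t)$ under
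\[H^1(D,\Omega^1_{D/\CC[[t]]})\to H^1(D,\omega_{D/\CC[[t]]})=\CC[[t]].\]
Applying \eqref{eq:degree} to the normalization of $D_0$ gives
\[a(0)=\pm eu\deg(\nu^\ast\eta|_{D_0}).\]

We claim that $a=0$.
Coherent sheaves on the completion of $D$ are algebraic, so we may check this on the smooth generic fiber of $D$.
There the pullback of the Kodaira-Spencer class of $Z_t$ is the image under $d\nu$ of the Kodaira-Spencer class of $D$.
So $t^{e-1}a$ is the contraction of the latter class with $\nu^\ast\sigma_t$.
But $\nu^\ast\sigma_t$ is a $2$-form on a curve, so it is zero.
Hence $a=0$, and $\nu^\ast\eta$ has degree $0$.
\end{proof}

This completes the proof of Theorem \ref{thm:deform}.

\section{Specialization}\label{s:spec}
\subsection{Proof of Theorem \ref{thm:main}}
Take $\cX\to S$ as in Theorem \ref{thm:deform}, and choose $m\ge1$ with $m\eta=0$ over $S^\ast$.
Extend $\theta$ to $S$ as $[L]$, and extend $\theta'$ as $\theta+\eta$.
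Then $m\theta$ and $m\theta'$ are polarization classes on $\cX$.
Form their stacks over $S$, and put
\[\mathcal A=\h_S(\fX^{m\theta}),\qquad\mathcal A'=\h_S(\fX^{m\theta'}).\]
Let $i:J\to S$ and $j:S^\ast\to S$ be the inclusions.
Over $S^\ast$ the two stacks are equal, and so are their complexes $\mathbb L$ and $\mathcal N$.
In particular, $j^\ast\mathcal A=j^\ast\mathcal A'$.

Let $\mathcal E=\h_J(\mathbb G_{m,J})=\Q\oplus\Q(-1)[-1]$.
The unit $s$ on $S^\ast$ defines an algebra map $\mathcal E\to i^\ast j_\ast\Q$.
We obtain maps of $\mathcal E$-algebras
\[i^\ast\mathcal A\otimes\mathcal E\longrightarrow i^\ast j_\ast j^\ast\mathcal A=i^\ast j_\ast j^\ast\mathcal A'\longleftarrow i^\ast\mathcal A'\otimes\mathcal E.\]
Both are isomorphisms.
This can be checked \'etale locally on $S$, where $\mathcal A$ and $\mathcal A'$ are isomorphic to $\h_S(\cX)$ by Lemma \ref{lem:chart}.
For $\h_S(\cX)$ it follows from proper base change and absolute purity for the regular divisor $X_J=\{s=0\}$ in $\cX$.

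Now extend scalars along the augmentation $\mathcal E\to\Q$ given by $1\in\mathbb G_m$.
This yields an isomorphism of algebra objects $i^\ast\mathcal A\cong i^\ast\mathcal A'$.
By construction, it matches the restrictions of any two classes of $\mathcal A$ and $\mathcal A'$ that agree over $S^\ast$.
This applies to the Chern characters of $\mathbb L$ and $\mathcal N$.

By Lemma \ref{lem:group}, the restrictions of the two stacks to $J$ are the pullbacks of the corresponding stacks over $B$.
So \eqref{eq:maps} gives algebra maps
\[i^\ast\mathcal A\to\h_J(X_J),\qquad i^\ast\mathcal A'\to\h_J(Y_J).\]
Local sections of $\Pic^{m\theta}$ and $\Pic^{m\theta'}$ over $J$ extend \'etale locally to $S$, by smoothness.
Lemma \ref{lem:chart} thus identifies both maps locally with the base change map $i^\ast\h_S(\cX)\to\h_J(X_J)$, which is an isomorphism.
We conclude that $\h_J(X_J)\cong\h_J(Y_J)$ as algebra objects.

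By homotopy invariance, the tensor functor $r^\ast:\DM(B)\to\DM(J)$ is fully faithful.
So this isomorphism comes from an isomorphism of algebra objects
\[\Psi:\h_B(X)\xrightarrow{\ \sim\ }\h_B(Y).\]

It remains to check the listed properties.
Since $\Psi$ is defined over $B$, it matches the classes pulled back from $B$.
The maps \eqref{eq:maps} are \'etale, so $\mathbb L$ pulls back to $[\Omega^1_X]-[\pi^\ast\Omega^1_B]$ in $K_0(X)$, and likewise for $Y$.
Hence $\Psi$ preserves the Chern classes.
Modulo $\Pic(B)$, the bundle $\mathcal N$ pulls back to $L^{m\chi}$ and $L'^{m\chi}$.
Hence $\Psi(c_1(L))\equiv c_1(L')$ modulo $\Pic(B)_\Q$, where $L,L'$ are the powers chosen in \S\ref{ss:twistclass}.

Finally, $\Hom(\h(X),\Q(-2n)[-4n])=\Q$, so $\Psi$ preserves the degree map up to a scalar.
Let $\ell$ be an ample class on $B$.
Then $\Psi(c_1(L)^n\ell^n)=c_1(L')^n\ell^n$.
These two zero-cycles have the same positive degree, because $\eta$ vanishes on smooth fibers.
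So the scalar is $1$.\qed

\subsection{Proof of Corollary \ref{cor:main}}
(a) The isomorphism $\h(X)\cong\h(X^\phi)$ is given by a correspondence.
It induces the two ring isomorphisms, and the second respects Hodge structures.
The Betti realization of $\Psi$ is an isomorphism $\mathbf R\pi_\ast\Q\cong\mathbf R\pi^\phi_\ast\Q$, so the perverse filtrations correspond.

Since $\Psi$ preserves products and degrees, it carries the Hodge-Riemann form of any class $\omega$ to that of $\Psi(\omega)$.
For $\omega=c_1(L)+N\ell$ with $N\gg0$, both classes are ample.
The Fujiki relation says that $\int\alpha^{2n}$ is a positive constant times $q(\alpha)^n$, where $q$ is the BBF form.
So $\Psi$ is a similitude on $H^2$.

(b) A K\"ahler twist of $X$ is again irreducible hyper-K\"ahler \cite{abasheva,bai}.
The twists of a Lagrangian fibration by the identity component $\Sha^0$ of $\Sha$ form a connected holomorphic family, which has projective members \cite{AR,abasheva}.
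So $X$ and $X^\phi$ deform to projective manifolds $X^\psi$ and $X^{\phi+\psi'}$, with $\psi,\psi'\in\Sha^0$.
These are twists of each other, and (a) identifies their cohomology rings.
Simply connected compact K\"ahler manifolds are formal \cite{dgms}, so their rational homotopy types are determined by these rings.\qed

\begin{thebibliography}{99}
\bibitem{abasheva} A.~Abasheva, \emph{Shafarevich-Tate groups of holomorphic Lagrangian fibrations II}, arXiv:2407.09178.
\bibitem{AR} A.~Abasheva and V.~Rogov, \emph{Shafarevich-Tate groups of holomorphic Lagrangian fibrations}, arXiv:2112.10921.
\bibitem{AEH} G.~Ancona, S.~Enright-Ward and A.~Huber, \emph{On the motive of a commutative algebraic group}, Doc. Math. 20 (2015).
\bibitem{AF} D.~Arinkin and R.~Fedorov, \emph{Partial Fourier-Mukai transform for integrable systems with applications to Hitchin fibration}, Duke Math. J. 165 (2016).
\bibitem{artin} M.~Artin, \emph{Algebraization of formal moduli I}, in Global Analysis, Univ. Tokyo Press, 1969.
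\bibitem{sga4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3}, Lecture Notes in Math. 305, Springer, 1973.
\bibitem{bmsy} Y.~Bae, D.~Maulik, J.~Shen and Q.~Yin, \emph{The intrinsic cohomology ring of the universal compactified Jacobian over the moduli space of stable curves}, arXiv:2509.05577.
\bibitem{bai} D.~Z.~Bai, \emph{Topology of projective Tate-Shafarevich twists}, arXiv:2602.21554.
\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem{degtyarev} A.~Degtyarev, \emph{Tritangents to sextic curves via Niemeier lattices}, arXiv preprint, 2019.
\bibitem{dgms} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).
\bibitem{fuvial} L.~Fu and C.~Vial, \emph{A motivic global Torelli theorem for isogenous K3 surfaces}, arXiv:1907.10868.
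\bibitem{garay} M.~Garay and D.~van Straten, \emph{Classical and quantum integrability}, Mosc. Math. J. 10 (2010).
\bibitem{ega} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique}, Publ. Math. IH\'ES, 1960--1967.
\bibitem{hartshorne} R.~Hartshorne, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 45 (1975).
\bibitem{kawamata} Y.~Kawamata, \emph{Unobstructed deformations: a remark on a paper of Z.~Ran}, J. Algebraic Geom. 1 (1992).
\bibitem{kiemli} Y.-H.~Kiem and J.~Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).
\bibitem{kim} Y.-J.~Kim, \emph{The N\'eron model of a higher-dimensional Lagrangian fibration}, arXiv:2410.21193.
\bibitem{kleiman} S.~Kleiman, \emph{The Picard scheme}, in Fundamental Algebraic Geometry, Amer. Math. Soc., 2005.
\bibitem{liu} Z.~Liu, \emph{Smoothness criterion for Fano orbifolds and bases of Lagrangian fibrations}, arXiv:2610.20496.
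\bibitem{mat99} D.~Matsushita, \emph{On fibre space structures of a projective irreducible symplectic manifold}, Topology 38 (1999).
\bibitem{mat00} D.~Matsushita, \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. 7 (2000).
\bibitem{mat05} D.~Matsushita, \emph{Higher direct images of dualizing sheaves of Lagrangian fibrations}, Amer. J. Math. 127 (2005).
\bibitem{msy} D.~Maulik, J.~Shen and Q.~Yin, \emph{On the Orlov conjecture for hyper-K\"ahler varieties via hyperholomorphic bundles}, arXiv:2601.20289.
\bibitem{mirandavn} E.~Miranda and S.~V\~u Ng\d{o}c, \emph{A singular Poincar\'e lemma}, arXiv:math/0405430.
\bibitem{openai} OpenAI, \emph{Projective-space bases of Lagrangian fibrations}, preprint, 2026.
\bibitem{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).
\bibitem{riess} U.~Rie\ss, \emph{On the Chow ring of birational irreducible symplectic varieties}, Manuscripta Math. 145 (2014).
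\bibitem{sacca} G.~Sacc\`a, \emph{Compactifying Lagrangian fibrations}, arXiv:2411.06505.
\bibitem{stacks} The Stacks Project Authors, \emph{The Stacks project}.
\end{thebibliography}
\end{document}
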